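\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Z}{\mathbf{Z}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\reg}{reg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Points on curves of genus two]{The minimal resolution property for points on curves of genus two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Farkas and Larson proved the Minimal Resolution Conjecture for a general curve of genus $g$ and degree $d\geq 2r$ in $\PP^r$, and showed that it fails when $(2r-d)g\geq r$. We study the range between these bounds. In genus two, we prove that the conjecture holds if and only if $d>3r/2$, provided that $r$ and $d$ are coprime or that $r/\gcd(r,d)$ is not a multiple of $4$. This settles genus two in every $\PP^r$ with $4\nmid r$. For the other pairs $(r,d)$ with $d>3r/2$, at most one pair of Betti numbers remains undetermined. We also show that the bound for failure is sharp in genus three. The proof degenerates an \'etale double cover of the curve to an elliptic curve with two nodes.
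\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $C\subset\PP^r$ be a smooth curve and let $\Gamma\subset C$ be a general set of sufficiently many points. The Betti table of $\Gamma$ consists of the table of $C$ and two further rows. The differences along the diagonals of these rows are fixed by the Hilbert polynomial of $C$. One says that $C$ has the \emph{minimal resolution property} if, for all such $\Gamma$, each diagonal of the two rows contains at most one nonzero entry. The Minimal Resolution Conjecture was formulated by Lorenzini for points in projective space (\cite{Lo}) and extended by Musta\c{t}\u{a} to points on a projective variety (\cite{Mu}).

Farkas, Musta\c{t}\u{a} and Popa related the property to a vanishing condition of Raynaud (\cite{Ra}) for the exterior powers of the kernel bundle. They proved it for canonical curves and disproved it for linearly normal curves of large degree (\cite{FMP}). After work of Aprodu, Farkas and Ortega (\cite{AFO}), Farkas and Larson obtained the following results for curves of genus $g\geq1$ and degree $d$ (\cite[Theorem 1.1 and the discussion after it]{FL}).
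\begin{enumerate}
\item[(A)] If $d\geq 2r$, a general Brill--Noether curve has the minimal resolution property.
\item[(B)] If $(2r-d)g\geq r$, no curve has it.
\end{enumerate}
Their work also covers all degrees in genus one. For $g\geq2$, it leaves open the range
\begin{equation}\label{gap}
0<(2r-d)g<r.
\end{equation}
Their proof of (A) starts from the union of a nondegenerate elliptic curve and a rational normal curve. Such a union has degree greater than $2r$, so the range \eqref{gap} needs another degeneration. We give one in genus two, and it reaches the bound (B).

\subsection{The main results}
The ground field $k$ is algebraically closed, of characteristic different from $2$. We assume $r\geq3$ and $d\geq r+g$.

\subsubsection{Curves of genus two}
Put $m=\gcd(r,d)$. We call the pair $(r,d)$ \emph{exceptional} if $m>1$ and $4$ divides $r/m$. There is no exceptional pair with $4\nmid r$.

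\begin{theorem}\label{main}
Assume that $(r,d)$ is not exceptional. A general curve of genus two and degree $d$ in $\PP^r$ has the minimal resolution property if and only if $d>3r/2$.
\end{theorem}

\subsubsection{The Betti numbers}
The next statement applies to exceptional pairs as well.

\begin{theorem}\label{betti}
Assume $3r/2<d<2r$, and let $C\subset\PP^r$ be a general curve of genus two and degree $d$. Let $\Gamma\subset C$ be a general set of $\gamma$ points. Write $\gamma+1=du-a$ with $1\leq a\leq d$, and assume $u>\reg(C)$. Then, for $0\leq i\leq r$,
\[
b_{i+1,u-1}(\Gamma)=\binom ri\max\Bigl(a-\frac{id}{r},0\Bigr),\qquad
b_{i,u}(\Gamma)=\binom ri\max\Bigl(\frac{id}{r}-a,0\Bigr),
\]
except possibly when $(r,d)$ is exceptional, $0<i<r$ and $ar=id$.
\end{theorem}

Thus, for an exceptional pair, both rows are determined unless $\gamma$ lies in one of $m-1$ classes modulo $d$. In each of these classes, exactly one diagonal is left undetermined.

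\subsubsection{Curves of genus three}

\begin{theorem}\label{three}
Let $\delta\geq1$ and $n\geq3$, and assume that $\delta=1$ or $4\nmid n$. Put $r=n\delta+1$. A general curve of genus three and degree $2r-\delta$ in $\PP^r$ has the minimal resolution property.
\end{theorem}

For fixed $\delta=2r-d\geq 1$, the least value of $r$ allowed by (B) is $g\delta+1$. Theorems \ref{main} and \ref{three} show that the property holds at this value for $g=2,3$ and every $\delta$.

\subsubsection{What is not proved}
We do not settle the whole range \eqref{gap}. In genus two, we do not decide the diagonal excluded in Theorem \ref{betti}. In genus three, we treat only the pairs of Theorem \ref{three}, and we make no claim for $g\geq4$.

\subsection{Strategy of proof}

\subsubsection{Theorems \ref{main} and \ref{betti}}
Let $M$ be the kernel bundle of a curve $C$ of genus two, and put $\delta=2r-d$. The bundle $M\otimes\omega_C$ has rank $r$, degree $\delta$ and at least $\delta+1$ sections. We first show that it suffices to prove the required vanishing for one bundle of this rank and degree which has a trivial subbundle of rank $\delta+1$.

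As in \cite{FL}, we control all exterior powers at once by specializing to a semistable bundle on an elliptic curve. A semistable bundle of degree $\delta$ on an elliptic curve has only $\delta$ sections, which is one too few. However, in degree $2\delta$ there are semistable bundles with $\delta+1$ \emph{even} sections: the direct images of $\OO(2\delta[0])$ under isogenies. We therefore degenerate an \'etale double cover of $C$, rather than $C$ itself. The limit is an elliptic curve whose four $2$-torsion points are glued in pairs. For an isogeny of degree $r$, the even sections descend to this nodal curve as soon as $r>2\delta$, that is, $d>3r/2$.

The construction of bundles through isogenies goes back to Atiyah and Oda (\cite{At,Od}). The limit cover is one of those introduced by Beauville (\cite{Be}). The description of bundles of small slope as extensions by trivial bundles is used in \cite{BGN}.

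\subsubsection{Theorem \ref{three}}
We specialize to a curve with one node and project from the node. The kernel bundle becomes an extension of a line bundle by a kernel bundle in genus two, to which the previous result applies.

\subsection{Contents of the paper}
Section \ref{kernel} recalls the cohomological form of the problem and carries out the reduction to extensions. Section \ref{elliptic} constructs the bundle on the elliptic curve. Section \ref{degeneration} descends it to the nodal curve and deforms it to a smooth curve. The three theorems are proved in Section \ref{proofs}.

\subsection{Notations and conventions}
We put $S=k[x_0,\dots,x_r]$ and $b_{i,j}(\Gamma)=\dim\Tor_i^S(S/I_\Gamma,k)_{i+j}$. The Castelnuovo--Mumford regularity of $C$ is $\reg(C)$. We always write $\delta=2r-d$, so that $m=\gcd(r,\delta)$. Curves are projective. A subbundle has locally free quotient, and $F_x$ is the fibre of a vector bundle $F$ at $x$. If $\iota$ is an involution of a curve, an equivariant bundle is a bundle with a linearization for $\{1,\iota\}$, and the superscript $+$ denotes invariants. Taking invariants is exact because $2$ is invertible.

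\section{Kernel bundles}\label{kernel}

\subsection{Betti numbers and cohomology}
Let $C$ be a smooth curve of genus $g$, let $L$ be a line bundle of degree $d$, and let $V\subset H^0(L)$ be a base point free subspace of dimension $r+1$. The kernel bundle $M_V$ is defined by
\[
0\to M_V\to V\otimes\OO_C\to L\to0.
\]
It has rank $r$ and determinant $L^{-1}$. For $0\leq i\leq r$ and a line bundle $\xi$ of degree $g-1+a$, the Riemann--Roch formula gives
\begin{equation}\label{chi}
\chi\bigl(\Lambda^iM_V\otimes\xi\bigr)=\binom ri\Bigl(a-\frac{id}r\Bigr).
\end{equation}
We say that $(C,L,V)$ satisfies $R(i,a)$ if
\[
H^0\bigl(\Lambda^iM_V\otimes\xi\bigr)=0\quad\text{for some }\xi\in\Pic^{g-1+a}(C).
\]
The vanishing then holds for general $\xi$. Clearly $R(i,a)$ implies $R(i,a-1)$. If $i=0$ or $i=r$, then $\Lambda^iM_V$ is a line bundle and $R(i,a)$ holds for all $a\leq id/r$.

\begin{proposition}[{\cite[Proposition 1.6]{FMP}, see also \cite[\S2]{FL}}]\label{fmp}
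Assume that $V$ embeds $C$ in $\PP^r$. Let $\Gamma\subset C$ be a general set of $\gamma$ points. Write $\gamma+g-1=du-a$ with $1\leq a\leq d$, and assume $u>\reg(C)$. Then
\[
b_{i+1,u-1}(\Gamma)=h^0\bigl(\Lambda^iM_V\otimes L^u(-\Gamma)\bigr),\qquad
b_{i,u}(\Gamma)=h^1\bigl(\Lambda^iM_V\otimes L^u(-\Gamma)\bigr).
\]
\end{proposition}

The minimal resolution property says that the product of these two numbers is zero for all $i$ and all such $\gamma$.

\begin{lemma}\label{translate}
In the setting of Proposition \ref{fmp}, $R(i,a)$ implies $b_{i+1,u-1}(\Gamma)=0$, and $R(r-i,d-a)$ implies $b_{i,u}(\Gamma)=0$. In particular, if $R(i,a)$ holds whenever $a\leq id/r$, then $C$ has the minimal resolution property.
\end{lemma}

\begin{proof}
The line bundle $\xi=L^u(-\Gamma)$ is general of degree $g-1+a$, which gives the first implication. By Serre duality, $H^1(\Lambda^iM_V\otimes\xi)$ is dual to $H^0(\Lambda^{r-i}M_V\otimes\xi')$, where $\xi'=L\otimes\omega_C\otimes\xi^{-1}$ is general of degree $g-1+d-a$. This gives the second implication. Finally, $a\geq id/r$ is equivalent to $d-a\leq(r-i)d/r$.
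\end{proof}

\begin{lemma}\label{open}
Assume $g\geq2$, $d\geq 2g-1$ and $d\geq r+g$. If one triple $(C,L,V)$ over an algebraically closed extension of $k$ satisfies $R(i,a)$, then so does a general triple over $k$.
\end{lemma}

\begin{proof}
All line bundles of degree $d$ are nonspecial. The triples therefore form an open substack of a Grassmann bundle over the universal Picard stack, and this substack is irreducible. By semicontinuity, the vanishing of $H^0(\Lambda^iM_V\otimes\xi)$ is an open condition on $(C,L,V,\xi)$. The morphism forgetting $\xi$ is smooth, hence open. So $R(i,a)$ defines an open substack, which is nonempty by assumption.
\end{proof}

In our applications, $d\geq2g+1$ and $r\geq3$, so a general triple gives an embedding.

\subsection{Kernel bundles in genus two}
In this subsection, $C$ is a smooth curve of genus two over any algebraically closed extension of $k$. We assume $\delta\geq1$ and $r>2\delta$, so that $d\geq r+2\geq5$. Let $\mathcal S(C)$ be the class of vector bundles $P$ of rank $r$ and degree $\delta$ which have a subbundle isomorphic to $\OO_C^{\delta+1}$.

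\begin{lemma}\label{example}
There is a base point free pair $(L,V)$, with $\deg L=d$ and $\dim V=r+1$, such that $M_V\otimes\omega_C$ belongs to $\mathcal S(C)$ and $h^0(M_V\otimes\omega_C)=\delta+1$.
\end{lemma}

\begin{proof}
Let $\pi:C\to\PP^1$ be the canonical double cover, and let $L$ be any line bundle of degree $d$. Write $\pi_*L=\OO(e_1)\oplus\OO(e_2)$. We have $e_1+e_2=d-3$. Moreover $e_1,e_2\geq0$, since $H^1(L\otimes\omega_C^{-1})=0$.

For $l=1,2$, choose integers $0=n_0<\dots<n_q=e_l$ whose consecutive differences are $1$ or $2$. Let $V_l\subset H^0(\OO(e_l))$ be the span of the monomials with these exponents. The map $V_l\otimes\OO\to\OO(e_l)$ is surjective, and its kernel is $\bigoplus_h\OO(n_{h-1}-n_h)$. The dimension of $V_l$ can be any integer between $\lceil e_l/2\rceil+1$ and $e_l+1$. Since
\[
\lceil e_1/2\rceil+\lceil e_2/2\rceil+2\leq\frac{d+3}2\leq r+1\leq d-1=e_1+e_2+2,
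\]
we can arrange that $V=V_1\oplus V_2\subset H^0(L)$ has dimension $r+1$.

The kernel $\mathcal K$ of the surjection $V\otimes\OO_{\PP^1}\to\pi_*L$ has rank $r-1$ and degree $3-d$, and its summands have degree $-1$ or $-2$. Hence
\[
\mathcal K\simeq\OO(-1)^{\delta+1}\oplus\OO(-2)^{r-\delta-2}.
\]
As $\pi^*\pi_*L\to L$ is surjective, $V$ is base point free and $\pi^*\mathcal K$ is a subbundle of $M_V$. Since $\omega_C=\pi^*\OO(1)$, it follows that $M_V\otimes\omega_C\in\mathcal S(C)$. Finally, $H^0(M_V\otimes\omega_C)$ and $H^0(\mathcal K(1))$ are both equal to the kernel of $V\otimes H^0(\omega_C)\to H^0(L\otimes\omega_C)$. This kernel therefore has dimension $\delta+1$.
\end{proof}

\begin{lemma}\label{irreducible}
Any two bundles in $\mathcal S(C)$ occur in a family of bundles in $\mathcal S(C)$ over an irreducible variety.
\end{lemma}

\begin{proof}
Let $T$ be an affine variety, let $t_1\neq t_2$ be points of $T$, and let $\mathcal A$ be a vector bundle on $C\times T$. Coherent sheaves on $C\times T$ have no $H^2$, so the restriction map
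\[
H^1(C\times T,\mathcal A^\vee)\to H^1(C,\mathcal A_{t_1}^\vee)\oplus H^1(C,\mathcal A_{t_2}^\vee)
\]
is surjective. Thus any given extensions of $\mathcal A_{t_1}$ and $\mathcal A_{t_2}$ by $\OO_C^q$ are restrictions of one extension of $\mathcal A$ by $\OO^q$.

Let $A_1,A_2$ be the quotients of the two given bundles by $\OO_C^{\delta+1}$. After a sufficiently positive twist, both are globally generated, so each is an extension of its determinant by a trivial bundle. The two determinants have the same degree $e$. They occur at distinct points of a family of line bundles over an affine open subset $T$ of $\Pic^e(C)\times\mathbf A^1$. By the first paragraph, $A_1$ and $A_2$ occur in a family over $T$. Applying the first paragraph again, with $q=\delta+1$, proves the lemma.
\end{proof}

\begin{proposition}\label{reduction}
Suppose that $H^0(\Lambda^iP\otimes\zeta)=0$ for some $P\in\mathcal S(C)$ and some line bundle $\zeta$ of degree $1-j$. Then some triple $(C,L,V)$ satisfies $R(i,2i-j)$.
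\end{proposition}

\begin{proof}
Choose a family $(P_t)_{t\in T}$ as in Lemma \ref{irreducible}, with $P_{t_1}$ the bundle of Lemma \ref{example} and $P_{t_2}=P$. The bundle $Q_t=P_t^\vee\otimes\omega_C$ has rank $r$ and degree $d$. By Riemann--Roch and Serre duality,
\[
h^0(Q_t)=r-\delta+h^0(P_t)\geq r+1,
\]
with equality at $t_1$. So $h^0(Q_t)=r+1$ near $t_1$, and by Grauert's theorem the sections of $Q_{t_1}$ extend over a neighbourhood of $t_1$.

The bundle $Q_{t_1}$ is the dual of a kernel bundle. It is therefore globally generated, and $H^0(Q_{t_1}^\vee)=0$. Both properties hold near $t_1$. The vanishing of $H^0(\Lambda^iP_t\otimes\zeta)$ holds near $t_2$. As $T$ is irreducible, we can choose $t$ at which all these conditions hold.

Put $V=H^0(Q_t)^\vee$ and $L=\det Q_t$. Dualizing the evaluation map of $Q_t$ gives an exact sequence
\[
0\to Q_t^\vee\to V\otimes\OO_C\to L\to0.
\]
The map $V\to H^0(L)$ is injective, since $H^0(Q_t^\vee)=0$. Hence $M_V=P_t\otimes\omega_C^{-1}$. The line bundle $\xi=\zeta\otimes\omega_C^i$ has degree $1+2i-j$, and $\Lambda^iM_V\otimes\xi=\Lambda^iP_t\otimes\zeta$ has no nonzero section.
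\end{proof}

\section{An equivariant bundle on an elliptic curve}\label{elliptic}

In this section and the next, we assume $\delta\geq1$ and $r>2\delta$.

\subsection{The construction}
Let $E'$ be an elliptic curve over $k$, chosen ordinary if the characteristic is positive. Then $E'(k)$ contains a cyclic subgroup $G$ of order $r$. The quotient map
\[
\varphi:E'\to E=E'/G
\]
is an \'etale Galois cover. We write $\iota$ for multiplication by $-1$ on both curves.

Label the $2$-torsion points of $E$ as $p_1=0,p_2,p_3,p_4$. If $r$ is odd, $\varphi$ is bijective on $2$-torsion points and the labelling of $p_2,p_3,p_4$ is arbitrary. If $r$ is even, $\varphi(E'[2])$ has order two, and we choose the labelling so that it equals $\{p_1,p_2\}$.

On either curve, the action of $\iota$ on rational functions linearizes $\OO(2e[0])$ for every $e\in\Z$. This line bundle has an even local generator at each $2$-torsion point, so $\iota$ acts trivially on its fibres at these points. We define equivariant bundles
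\[
N=\OO_{E'}(2\delta[0]),\qquad B=\varphi_*N.
\]
The bundle $B$ has rank $r$ and degree $2\delta$. Put $U=H^0(E,B)^+=H^0(E',N)^+$. If $x$ is a Weierstrass coordinate on $E'$, then $1,x,\dots,x^\delta$ is a basis of $U$. Thus
\[
\dim U=\delta+1.
\]

\begin{lemma}\label{gluing}
The evaluation map makes $U\otimes\OO_E$ a subbundle of $B$. There are $\iota$-equivariant isomorphisms $\Phi:B_{p_2}\to B_{p_1}$ and $\Psi:B_{p_4}\to B_{p_3}$ such that
\[
\Phi(s(p_2))=s(p_1),\qquad\Psi(s(p_4))=s(p_3)\qquad\text{for all }s\in U.
\]
\end{lemma}

\begin{proof}
For $p\in E$, we have $B_p=\bigoplus_{\varphi(y)=p}N_y$. A nonzero section of $N$ cannot vanish at $r>2\delta$ points. Hence $U\to B_p$ is injective for every $p$, which is the first assertion.

Let $p$ be a $2$-torsion point. The involution exchanges $N_y$ and $N_{-y}$, and acts trivially on $N_y$ when $y=-y$. The dimensions of its eigenspaces on $B_p$, for the eigenvalues $1$ and $-1$, therefore differ by the number of $2$-torsion points above $p$. For $(p_1,p_2,p_3,p_4)$, these numbers are $(1,1,1,1)$ if $r$ is odd and $(2,2,0,0)$ if $r$ is even. In both cases, $B_{p_1}\simeq B_{p_2}$ and $B_{p_3}\simeq B_{p_4}$ as representations of $\{1,\iota\}$. Since $U$ embeds in the invariant part of each fibre, the identifications of its images extend to equivariant isomorphisms.
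\end{proof}

\subsection{Exterior powers}
For $0\leq i\leq r$ and $j\in\Z$, we call $(i,j)$ \emph{admissible} if
\[
jr>i\delta,\qquad\text{or}\qquad jr=i\delta\ \text{ and }\ 4\nmid r/m.
\]

\begin{lemma}\label{vanishing}
If $(i,j)$ is admissible, then
\[
H^0\bigl(E,\Lambda^iB\otimes\OO_E((2-2j)[0]-[p_1]-[p_3])\bigr)=0.
\]
\end{lemma}

\begin{proof}
It suffices to prove the vanishing after pulling back to $E'$. Since $\varphi$ is \'etale and Galois,
\[
\varphi^*B\simeq\bigoplus_{h\in G}\OO_{E'}(2\delta[h]).
\]
Choose $y\in E'$ with $\varphi(y)=p_3$. The pullback of the bundle in the statement is the direct sum, over the subsets $I\subset G$ with $i$ elements, of the line bundles associated with the divisors
\[
Z_I=2\delta\sum_{h\in I}[h]-2j\sum_{h\in G}[h]+\sum_{h\in G}\bigl([h]-[y+h]\bigr).
\]
Each $Z_I$ has degree $2(i\delta-jr)$. This proves the lemma when $jr>i\delta$.

Assume now that $jr=i\delta$ and $4\nmid r/m$. Since $2\sum_{h\in G}h=0$, the sum of $Z_I$ for the group law is $2\delta\sum_{h\in I}h-ry$. A divisor of degree zero with nonzero sum has no section, so it is enough to show that $ry\notin2\delta G$.

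The group $2\delta G$ has order $r/\gcd(r,2\delta)$, which is odd because $4\nmid r/\gcd(r,\delta)$. We claim that $ry$ has order two. This point does not depend on the choice of $y$. If $r$ is odd, we may take $y$ of order two, and then $ry=y$. Suppose that $r$ is even. We have $2y\in G$. If $2y=2h$ with $h\in G$, then $y-h$ is a $2$-torsion point above $p_3$, contrary to our labelling. So $2y$ is an odd multiple of a generator of $G$, and $ry=(r/2)(2y)$ is the element of order two in $G$. This proves the claim and the lemma.
\end{proof}

\section{A degeneration of \'etale double covers}\label{degeneration}

Let $\mathbb K$ be an algebraic closure of $k((t))$. Let $D_0$ be the nodal curve obtained from $E$ by identifying $p_1$ with $p_2$ and $p_3$ with $p_4$. The involution $\iota$ descends to $D_0$.

\subsection{The family of curves}

\begin{lemma}\label{family}
There is a flat projective family of curves $\mathcal D\to\Spec k[[t]]$ with an involution $\iota$ and with special fibre $(D_0,\iota)$, such that $D=\mathcal D_{\mathbb K}$ is smooth of genus three and $\iota$ acts freely on $D$. The scheme $\mathcal D$ is the union of two $\iota$-stable affine open subsets.
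\end{lemma}

\begin{proof}
The involution $\sigma(p)=p_2-p$ of $E$ commutes with $\iota$. It exchanges $p_1$ with $p_2$ and $p_3$ with $p_4$. The involution induced by $\iota$ on $E/\sigma\simeq\PP^1$ is nontrivial and fixes the images of these two pairs. Choose a coordinate $z$ in which these images are $0$ and $\infty$. Then $\iota$ acts by $z\mapsto-z$.

The four branch points of $E\to\PP^1$ are different from $0$ and $\infty$, and are permuted by $z\mapsto -z$. So $E$ has an equation $w^2=f(z)$, where $f$ is an even separable polynomial of degree four and $f(0)\neq0$. Since $\iota$ fixes $p_1$, it acts by $(z,w)\mapsto(-z,w)$.

Let $\mathcal D$ be the double cover of $\PP^1_{k[[t]]}$ defined in the total space of $\OO(4)$ by
\[
v^2=z^2f(z)+t(z^8+1),
\]
with the involution $\iota(z,v)=(-z,-v)$. In the coordinates $z'=1/z$ and $v'=v/z^4$, the equation and the involution have the same form, with $f$ replaced by its reciprocal polynomial. These are the two affine charts.

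The special fibre has nodes above $z=0$ and $z=\infty$. The substitution $v=zw$ identifies it equivariantly with $D_0$. The discriminant of the right-hand side is a nonzero polynomial in $t$, because $z^8+1$ is separable. Hence $D$ is smooth of genus three. A fixed point of $\iota$ has $z=v=0$ or $z'=v'=0$, which forces $t=0$.
\end{proof}

The quotient $C=D/\iota$ is thus a smooth curve of genus two over $\mathbb K$.

\subsection{Bundles on nodal curves}

\begin{lemma}\label{nodal}
Let $X$ be an irreducible nodal curve with normalization $\nu:\widetilde X\to X$, and let $x_l,y_l$ be the preimages of its $l$-th node. Let $F$ be a vector bundle on $X$ and $\eta$ a line bundle on $\widetilde X$ such that
\[
H^0\bigl(\widetilde X,\nu^*F\otimes\eta(-\textstyle\sum_lx_l)\bigr)=0.
\]
Then $H^0(X,F\otimes\eta_0)=0$ for some line bundle $\eta_0$ obtained by gluing the fibres of $\eta$ at $x_l$ and $y_l$.
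\end{lemma}

\begin{proof}
Choose bases of these fibres of $\eta$. A gluing is then a tuple $c=(c_l)$ of nonzero scalars, and the corresponding space of sections is the kernel of
\[
H^0(\widetilde X,\nu^*F\otimes\eta)\to\bigoplus_lF_{\nu(x_l)},\qquad s\mapsto\bigl(s(x_l)-c_ls(y_l)\bigr)_l.
\]
This linear map depends polynomially on $c$ and is injective at $c=0$. It is therefore injective for general $c$.
\end{proof}

\begin{lemma}\label{lifting}
Every equivariant vector bundle $A_0$ on $D_0$ extends to an equivariant vector bundle $\mathcal A$ on $\mathcal D$. Every equivariant extension of $A_0$ by $\OO_{D_0}^q$ then extends to an equivariant extension of $\mathcal A$ by $\OO_{\mathcal D}^q$.
\end{lemma}

\begin{proof}
Since $2$ is invertible, an equivariant bundle on an affine scheme is a finitely generated projective module over the skew group ring. Such modules, and isomorphisms between them, lift modulo nilpotent ideals. Given an equivariant bundle on $\mathcal D$ modulo $t^n$, we lift it modulo $t^{n+1}$ on each of the two charts of Lemma \ref{family}, and we lift the gluing isomorphism on their intersection. With two charts there is no cocycle condition. Grothendieck's existence theorem algebraizes the resulting formal bundle together with its linearization.

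Equivariant extensions of $A_0$ by $\OO_{D_0}$ are classified by $H^1(D_0,A_0^\vee)^+$, and likewise on $\mathcal D$. The map $H^1(\mathcal D,\mathcal A^\vee)\to H^1(D_0,A_0^\vee)$ is surjective, because $H^2(\mathcal D,\mathcal A^\vee)=0$. It remains surjective on invariants.
\end{proof}

\subsection{The bundle on the curve of genus two}

\begin{proposition}\label{existence}
Let $C=D/\iota$. There is a bundle $P\in\mathcal S(C)$ such that, for every admissible pair $(i,j)$, we have $H^0(C,\Lambda^iP\otimes\zeta)=0$ for some line bundle $\zeta$ of degree $1-j$.
\end{proposition}

\begin{proof}
Glue $B$ by the isomorphisms $\Phi$ and $\Psi$ of Lemma \ref{gluing}. This gives an equivariant bundle $P_0$ on $D_0$. The sections in $U$ descend to $D_0$ and are linearly independent in every fibre. We obtain an exact sequence of equivariant vector bundles
\[
0\to\OO_{D_0}^{\delta+1}\to P_0\to A_0\to0.
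\]
By Lemma \ref{lifting}, it extends to a sequence $0\to\OO_{\mathcal D}^{\delta+1}\to\mathcal P\to\mathcal A\to0$. Since $\iota$ acts freely on $D$, the restriction of this sequence to $D$ descends to $C$. Let $P$ be the middle term on $C$. Its pullback to $D$ has degree $\deg B=2\delta$, so $P$ has degree $\delta$ and lies in $\mathcal S(C)$.

Let $(i,j)$ be admissible and put $\eta=\OO_E((2-2j)[0])$. By Lemmas \ref{vanishing} and \ref{nodal}, there is a gluing $\eta_0$ of $\eta$ with
\[
H^0(D_0,\Lambda^iP_0\otimes\eta_0)=0.
\]
The line bundle $\eta_0$ is equivariant, because $\iota$ acts trivially on the four fibres of $\eta$ that are glued. By Lemma \ref{lifting}, it extends to an equivariant line bundle on $\mathcal D$. The restriction of this extension to $D$ descends to a line bundle $\zeta$ of degree $1-j$ on $C$. By semicontinuity, the pullback of $\Lambda^iP\otimes\zeta$ to $D$ has no nonzero section. The same is therefore true on $C$.
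\end{proof}

\section{Proofs of the main theorems}\label{proofs}

\subsection{Vanishing in genus two}

\begin{proposition}\label{raynaud}
Assume $g=2$ and $3r/2<d<2r$. A general triple $(C,L,V)$ satisfies $R(i,a)$ for all $0\leq i\leq r$ and all $a<id/r$. If $(r,d)$ is not exceptional, it satisfies $R(i,a)$ for all $a\leq id/r$.
\end{proposition}

\begin{proof}
The hypothesis means that $\delta\geq1$ and $r>2\delta$. Put $j=2i-a$, so that
\[
jr-i\delta=id-ar.
\]
If $(i,j)$ is admissible, Propositions \ref{existence} and \ref{reduction} give a triple over $\mathbb K$ satisfying $R(i,a)$. By Lemma \ref{open}, a general triple over $k$ satisfies it too. This covers the case $a<id/r$, and the case $a=id/r$ when $4\nmid r/m$.

If $m=1$, the equality $a=id/r$ forces $i=0$ or $i=r$, and then $R(i,a)$ always holds. Finally, since $R(i,a)$ implies $R(i,a-1)$, only finitely many open conditions are involved. A general triple satisfies all of them.
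\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{betti}}
For $d\geq2r$, Theorem \ref{main} is the result (A) of Farkas and Larson. For $d\leq3r/2$, it is their result (B). For $3r/2<d<2r$, it follows from Proposition \ref{raynaud} and Lemma \ref{translate}.

We turn to Theorem \ref{betti}. By Proposition \ref{fmp} and \eqref{chi},
\[
b_{i+1,u-1}(\Gamma)-b_{i,u}(\Gamma)=\binom ri\Bigl(a-\frac{id}r\Bigr).
\]
It is thus enough to show that one of the two Betti numbers is zero. By Lemma \ref{translate}, this follows from either $R(i,a)$ or $R(r-i,d-a)$. Proposition \ref{raynaud} gives the first condition if $a<id/r$ and the second if $a>id/r$. If $a=id/r$, the first condition holds when $(r,d)$ is not exceptional, and also when $i\in\{0,r\}$. \qed

\subsection{Proof of Theorem \ref{three}}
Put $d=2r-\delta$. We have
\[
r-1=n\delta>2\delta,\qquad d-2=2(r-1)-\delta,\qquad\gcd(r-1,d-2)=\delta.
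\]
So the pair $(r-1,d-2)$ lies in the range of Proposition \ref{raynaud} and is not exceptional. Let $(C,L,V)$ be a general triple of genus two with $\deg L=d-2$ and $\dim V=r$.

Choose distinct points $x,y\in C$ and a section $w$ of $L(x+y)$ which vanishes at neither point. Let $\nu:C\to X$ identify $x$ with $y$, so that $X$ has arithmetic genus three. Glue $L(x+y)$ to a line bundle $L'$ on $X$ in such a way that $w$ descends. The elements of $V$, viewed as sections of $L(x+y)$, vanish at $x$ and $y$, so they also descend. The space $V'=V\oplus kw$ has dimension $r+1$ and generates $L'$. Let $M'$ be the kernel of $V'\otimes\OO_X\to L'$. Comparing the evaluation maps of $V$ and $V'$ by the snake lemma gives
\[
0\to M_V\to\nu^*M'\to\OO_C(-x-y)\to0.
\]
For $0<i<r$, we deduce an exact sequence
\begin{equation}\label{wedge}
0\to\Lambda^iM_V\to\nu^*\Lambda^iM'\to\Lambda^{i-1}M_V\otimes\OO_C(-x-y)\to0.
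\end{equation}

Fix $0<i<r$ and $a\leq id/r$, and put $j=2i-a$. Then $jr\geq i\delta$. We claim that $jn\geq i$. If $j\geq\delta$, then $jn\geq r-1\geq i$. If $j<\delta$, then $i\leq jr/\delta=jn+j/\delta<jn+1$, which again gives the claim. Hence $j(r-1)\geq i\delta\geq(i-1)\delta$, or equivalently
\[
a\leq\frac{i(d-2)}{r-1},\qquad a-2\leq\frac{(i-1)(d-2)}{r-1}.
\]
By Proposition \ref{raynaud}, the triple $(C,L,V)$ satisfies $R(i,a)$ and $R(i-1,a-2)$. By \eqref{wedge}, we get $H^0(C,\nu^*\Lambda^iM'\otimes\xi)=0$ for a general line bundle $\xi$ of degree $a+1$. Lemma \ref{nodal}, applied with $\eta=\xi(x)$, gives a line bundle $\xi'$ of degree $a+2$ on $X$ with
\[
H^0(X,\Lambda^iM'\otimes\xi')=0.
\]

Choose a smoothing of $X$ over $k[[t]]$. Line bundles on curves are unobstructed, so $L'$ and $\xi'$ extend to it. Since $X$ is irreducible of arithmetic genus three and $d>4$, we have $H^1(X,L')=0$. The sections in $V'$ therefore extend, and they still generate the line bundle. By semicontinuity, the geometric generic fibre is a triple of genus three which satisfies $R(i,a)$.

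By Lemma \ref{open}, a general triple of genus three satisfies $R(i,a)$ for all $0<i<r$ and all $a\leq id/r$. The cases $i=0$ and $i=r$ always hold, and Lemma \ref{translate} completes the proof. \qed

\end{document}
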